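\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\X{{\mathbf X}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\title[Multiplicity of the $\infty$-eigenvalue]{Uniqueness sets and multiplicity\\ for the principal eigenvalue of infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
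We study the set of all positive Dirichlet eigenfunctions of the $\infty$-Laplacian. In a proper geodesic space, we prove a maximum principle for the quotient of two eigenfunctions. In every bounded Euclidean domain it yields an explicit set $\Sigma$, containing the high ridge $\M$, on which an eigenfunction is determined. We also describe which values eigenfunctions can take on $\M$. For smooth domains in any dimension, it follows that the eigenvalue is never simple if $\M$ is disconnected, and that connectedness of $\M$ is equivalent to simplicity if $\Sigma=\M$. The last hypothesis cannot be dropped: there are smooth domains, $C^1$-close to a ball and having a single incenter, in which the multiplicity is as large as one likes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In this paper we ask how many principal eigenfunctions the $\infty$-Laplacian has, and which data single out one of them. Throughout, $(\X,d)$ is a proper geodesic space and $\Omega\subsetneq\X$ is a bounded domain. We write $\delta=\dist(\cdot,\X\setminus\Omega)$. The principal $\infty$-eigenvalue is $\Lambda_\infty=1/\max\delta$. After rescaling the metric we may, and always do, assume that
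\[
\max\delta=1.
\]
The eigenvalue problem then reads
\begin{equation}\label{eigen}
\min\{|\nabla u|-u,\ -\Delta_\infty u\}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pO.
\end{equation}
Its positive solutions are called eigenfunctions, or $\infty$-ground states, and they form a cone $\E$. The eigenvalue is \emph{simple} if all elements of $\E$ are proportional. The set $\M=\{\delta=1\}$ is the \emph{high ridge}, and its points are the \emph{incenters}.

In $\R^n$, problem \eqref{eigen} was derived from the $p$-Laplacian by Juutinen, Lindqvist and Manfredi \cite{JLM}, who raised the question of simplicity. Yu \cite{Yu} proved simplicity for domains, such as balls and stadiums, in which $\delta$ is an eigenfunction. Hynd, Smart and Yu \cite{HSY} disproved it for a thin dumbbell with two equal bells. Da Silva, Rossi and Salort \cite{DRS} showed that there is a largest normalized eigenfunction. Liu and Mitsuishi \cite{LM} formulated \eqref{eigen} in proper geodesic spaces. For each nonempty compact $Y\subset\M$ they constructed the smallest normalized eigenfunction that equals $1$ on $Y$, and they gave a metric graph on which it depends on $Y$. They also pointed out that no general comparison principle was available in their setting.

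In the examples of \cite{HSY,LM}, the high ridge has two points and the eigenfunctions differ there. This suggests that eigenfunctions are determined by their values on $\M$, and that simplicity amounts to connectedness of $\M$. We show that both guesses are false, even for smooth domains, and we prove corrected versions of them.

The resulting picture resembles weak KAM theory. There, the Aubry set is a uniqueness set for a critical Hamilton--Jacobi equation \cite{FS}, and the admissible values on it are governed by the Mather quotient \cite{Ma,So,FFR}. We borrow this point of view, but none of those results apply directly to the second-order problem \eqref{eigen}.

\subsection{Main results}

A \emph{ray} is a curve $\gamma:[0,1]\to\Oba$ that is locally isometric on $[0,1)$ and satisfies $\gamma([0,1))\subset\Omega$ and $\gamma(1)\in\pO$. A shortest path from an incenter to $\pO$ is a ray, but there may be others.

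\begin{thm}[Maximum principle for quotients]\label{thm quotient}
Let $(\X,d)$ be a proper geodesic space and $\Omega\subsetneq\X$ a bounded domain. For all $u,v\in\E$,
\[
\sup_\Omega\frac uv=\sup\left\{\frac{u(\gamma(0))}{v(\gamma(0))}:\ \gamma\text{ is a ray, and }u\circ\gamma,\ v\circ\gamma\text{ are affine}\right\}.
\]
\end{thm}

In $\R^n$ this leads to a purely geometric uniqueness set. For $x\in\Omega$, let $\Gamma(x)$ consist of the points $y\in\pO$ such that
\begin{itemize}
\item $|x-y|=1$ and the segment $[x,y)$ lies in $\Omega$;
\item $x-y$ is normal to $\pO$ at $y$, in case $\Omega$ is a $C^1$ domain near $y$.
\end{itemize}
We set
\[
\Sigma=\{x\in\Omega:\ x\text{ lies in the convex hull of }\Gamma(x)\}.
\]
An incenter lies in the convex hull of its nearest boundary points, so $\M\subset\Sigma$. For $x\in\Sigma\setminus\M$, the ball $B_1(x)$ is held in place by the boundary as an inscribed ball would be, but another part of the boundary enters it.

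To measure multiplicity, we let $\dim\E$ be the Hausdorff dimension of $\E$ for the distance $\sup_\Omega|\log(u/v)|\in[0,\infty]$. It equals $1$ if the eigenvalue is simple.

\begin{thm}[Uniqueness set]\label{thm sigma}
Let $\Omega\subset\R^n$ be any bounded domain. Then
\[
\sup_\Omega\frac uv=\sup_\Sigma\frac uv\qquad\text{for all }u,v\in\E.
\]
In particular, eigenfunctions that agree on $\Sigma$ coincide, and $\dim\E\le\#\Sigma$. If $\Omega\subset\R^2$ is bounded by a regular real analytic Jordan curve, then $\Sigma$ is finite.
\end{thm}

We next describe the values on $\M$. For $\Omega\subset\R^n$, put
\[
V=1-\delta^2,\qquad c(z,w)=|z-w|^2+V(z)+V(w),
\]
and define a pseudodistance on $\Oba$ by
\begin{equation}\label{rho}
\rho(z,w)=\inf\Big\{\sum_{i=1}^k c(z_{i-1},z_i):\ k\ge0,\ z_i\in\Oba,\ z_0=z,\ z_k=w\Big\}.
\end{equation}
It is a discrete version of Mather's pseudodistance for the potential $V$.

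\begin{thm}[Values on the high ridge]\label{thm trace}
Let $\Omega\subset\R^n$ be a bounded domain.
\begin{enumerate}
\item[(i)] There is $C_\Omega>0$ such that $|\log u(x)-\log u(x')|\le C_\Omega\,\rho(x,x')$ for all $u\in\E$ and $x,x'\in\M$.
\item[(ii)] If $\Omega$ satisfies a uniform exterior ball condition, there is $c_\Omega>0$ with the following property. Every $h:\M\to\R$ with $|h(x)-h(x')|\le c_\Omega\,\rho(x,x')$ is the restriction of $\log u$ for some $u\in\E$.
\end{enumerate}
\end{thm}

Let $N(\M)\in\{1,2,\dots,\infty\}$ be the number of connected components of $\M$. A Sard-type theorem for $\rho$ turns the preceding results into a topological criterion.

\begin{thm}[Simplicity and multiplicity]\label{thm simple}
Let $\Omega\subset\R^n$ be a bounded domain satisfying a uniform exterior ball condition.
\begin{enumerate}
\item[(i)] We have $\dim\E\ge N(\M)$. In particular, $\Lambda_\infty$ is not simple if $\M$ is disconnected.
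\item[(ii)] If $\Sigma=\M$, then $\Lambda_\infty$ is simple if and only if $\rho=0$ on $\M\times\M$.
\item[(iii)] If $\Sigma=\M$ and either $n\le3$ or $\Omega$ is of class $C^\infty$, then $\dim\E=N(\M)$, and $\Lambda_\infty$ is simple if and only if $\M$ is connected.
\end{enumerate}
\end{thm}

Whenever $\Lambda_\infty$ is simple, the compactness result of \cite{JLM} shows that the whole family of normalized first $p$-eigenfunctions converges as $p\to\infty$.

Connectedness of $\M$ alone does not give simplicity, for two different reasons. First, for $n\ge4$ there are domains of class $C^{2n-7,1}$ in which $\M$ is an arc and eigenfunctions vary along it (Example \ref{ex whitney}). Second, points of $\Sigma\setminus\M$ can carry free parameters.

\begin{thm}[Non-uniqueness with a single incenter]\label{thm example}
For all $n\ge2$ and $N\ge1$ there are star-shaped $C^\infty$ domains in $\R^n$, arbitrarily $C^1$-close to the unit ball, such that $\M$ is a single point and $\dim\E\ge N+1$.
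\end{thm}

In these domains the minimal eigenfunction of \cite{LM} differs from the maximal one of \cite{DRS}, although there is only one choice of $Y$. We do not determine, for a general domain, which points of $\Sigma\setminus\M$ carry free parameters.

The paper is arranged as follows. Section \ref{sec:def} recalls the notion of solution and proves the basic estimates. Theorems \ref{thm quotient} and \ref{thm sigma} are proved in Section \ref{sec:quotient}, Theorems \ref{thm trace} and \ref{thm simple} in Section \ref{sec:ridge}, and Theorem \ref{thm example} in Section \ref{sec:example}. Appendix \ref{sec:app} states the classical results used in Section \ref{sec:ridge}.

\section{Definition and properties of eigenfunctions}\label{sec:def}

For a locally Lipschitz function $u$, the slope and the one-sided slopes are
\[
|\nabla u|(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},\qquad
|\nabla^\pm u|(x)=\limsup_{y\to x}\frac{(u(y)-u(x))_\pm}{d(x,y)}.
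\]
Along a $1$-Lipschitz curve $\gamma$, each of the three bounds $|(u\circ\gamma)'|$ almost everywhere. We also write
\[
u^r(x)=\max_{\ol{B_r(x)}}u,\qquad u_r(x)=\min_{\ol{B_r(x)}}u.
\]

\begin{defi}[Solutions, following \cite{LM}]\label{def sol}
A function $v$ that is bounded below on an open set $U$ is \emph{$\infty$-superharmonic} if the following holds. Whenever $\O\subset\subset U$ is open, $\hat x\in U\setminus\O$, $a\in\R$, $\kappa\ge0$ and $v\ge a-\kappa d(\hat x,\cdot)$ on $\partial\O$, the same inequality is true in $\O$.

A locally Lipschitz function $u$ on $\Omega$ is a \emph{supersolution} if it is $\infty$-superharmonic and $|\nabla^-u|\ge u$. It is a \emph{subsolution} if
\[
\lim_{r\to0}\inf_{B_r(x)}|\nabla^-\psi|\le u(x)
\]
whenever $\psi$ is $\infty$-superharmonic near $x$ and $u-\psi$ has a strict local maximum at $x$. The set $\E$ consists of the functions in $C(\Oba)$ that vanish on $\pO$ and are positive sub- and supersolutions in $\Omega$. We extend them by zero to $\X$.
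\end{defi}

In $\R^n$ these notions agree with the viscosity ones \cite[Propositions 4.5 and 4.6]{LM}.

Let $v>0$ be $\infty$-superharmonic in $\Omega$. By \cite[Lemmas 2.3--2.5]{LM}, $v$ is locally Lipschitz, $|\nabla v|=|\nabla^-v|$, and for $0<r<\delta(z)$,
\begin{equation}\label{cone}
v\ge v(z)-\frac{v(z)-v_r(z)}r\,d(z,\cdot)\quad\text{in }\ol{B_r(z)}.
\end{equation}
Letting $r\to\delta(z)$ gives
\begin{equation}\label{harnack}
v\ge v(z)\Big(1-\frac{d(z,\cdot)}{\delta(z)}\Big)\ \text{ in }B_{\delta(z)}(z),\qquad |\nabla\log v|\le\frac1\delta\ \text{ in }\Omega.
\end{equation}
Using \eqref{cone} with radius $2r$ gives
\begin{equation}\label{discrete super}
v-v_r\le v_r-v_{2r}\quad\text{where }\delta>2r.
\end{equation}

Subsolutions are tested only at strict maxima, which cones need not produce in a metric space. The next proof replaces a cone by a function that exceeds it except at one point.

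\begin{lem}[Comparison with steep cones]\label{lem steep}
Let $u\in\E$, let $\O\subset\Omega$ be open, and let $y\in\X\setminus\O$, $a\in\R$ and $S>\sup_\O u$. If $u\le a+Sd(y,\cdot)$ on $\partial\O$, then the same holds in $\O$.
\end{lem}

\begin{proof}
Suppose not, and let $\varphi(t)=St-2\vep t^2$. For small $\vep>0$, the function $u-\varphi(d(y,\cdot))$ attains its maximum over $\ol\O$ at some $x\in\O$. Moreover $\varphi'(r)>u(x)$, where $r=d(y,x)>0$. Let $\gamma:[0,r]\to\X$ be a unit speed geodesic from $y$ to $x$. The function $\phi(t)=\varphi(t)+\vep(t-r)^2$ is strictly concave, and $\phi'\ge\varphi'(r)$ on $[0,r]$. Define
\[
\psi(z)=\min_{0\le t\le r}\{\phi(t)+\phi'(t)\,d(\gamma(t),z)\}.
\]
If $t$ is a minimizer for $z$ and $s=d(y,z)$, then
\[
\psi(z)\ge\phi(t)+\phi'(t)(s-t)\ge\phi(s)\ge\varphi(s).
\]
Equality throughout forces $s=r$, $t=r$ and $z=x$. Since $\psi(x)=\varphi(r)$, the function $u-\psi$ has a strict local maximum at $x$.

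Let $z\ne y$, let $t$ be a minimizer for $z$, and put $\sigma=\phi'(t)$. Then:
\begin{enumerate}
\item[(a)] $\psi\le\psi(z)+\sigma d(z,\cdot)$ in $\X$.
\item[(b)] Follow a geodesic from $z$ to $\gamma(t)$ and then $\gamma$ back to $y$. After length $\ell$ we have $\psi\le\psi(z)-\sigma\ell$.
\end{enumerate}
Both follow from the definition of $\psi$. On the second part of the path in (b), use $\psi(\gamma(t'))\le\phi(t')\le\phi(t)-\sigma(t-t')$. By (b), $|\nabla^-\psi|\ge\varphi'(r)$ away from $y$.

Finally, $\psi$ is $\infty$-superharmonic in a ball $B$ about $x$ that omits $y$. Indeed, let $z\in\O'\subset\subset B$ and $\psi\ge\chi:=a'-\kappa d(\hat x,\cdot)$ on $\partial\O'$, with $\hat x\notin\O'$. If $\sigma\ge\kappa$, follow the path in (b). If $\sigma<\kappa$, follow a geodesic from $z$ to $\hat x$ and use (a). In both cases the first point $w\in\partial\O'$ on the path satisfies $(\psi-\chi)(z)\ge(\psi-\chi)(w)\ge0$.

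The subsolution property now gives $\varphi'(r)\le u(x)$, a contradiction.
\end{proof}

Taking $\O=\Omega$ and $y\in\pO$, we get $u\le(\max u)\,\delta$ for $u\in\E$. Hence $u$ attains its maximum on $\M$ and, by \eqref{harnack}, it is Lipschitz on $\X$ with constant $\max u$. Taking $\O=B_{2r}(w)\setminus\{w\}$ and $y=w$, where $\delta(w)>2r$, we get
\[
u^r-u\le\max\{\tfrac12(u^{2r}-u),\ ru^{2r}\}\quad\text{at }w.
\]
Therefore
\begin{equation}\label{discrete sub}
u^r-u\le u^{2r}-u^r\quad\text{where }\delta>2r\text{ and }u^r-u>ru^{2r}.
\end{equation}

A \emph{descent} of $v\in\E$ from $z\in\Omega$ is a $1$-Lipschitz curve $\gamma:[0,T]\to\Oba$ with $\gamma(0)=z$, $\gamma(T)\in\pO$ and
\begin{equation}\label{descent}
v(\gamma(t))-v(\gamma(t'))\ge v(z)(t'-t)\quad\text{for }0\le t\le t'\le T.
\end{equation}
Necessarily $\delta(z)\le T\le1$ and $\gamma([0,T))\subset\Omega$. If $z_k\to z\in\Omega$, then descents from $z_k$ subconverge to a descent from $z$, by the Arzel\`a--Ascoli theorem. Their existence follows from the usual increasing slope argument; compare \cite{CEG,ACJ}.

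\begin{lem}[Existence of descents]
Every $v\in\E$ has a descent from every $z\in\Omega$.
\end{lem}

\begin{proof}
Fix $r>0$ and let $z_0=z$, so that $|\nabla v|(z_0)\ge v(z)$. Given $z_j$ with $|\nabla v|(z_j)\ge v(z)$, let $r_j=\min\{r,\delta(z_j)/2\}$ and let $z_{j+1}$ minimize $v$ on $\ol{B_{r_j}(z_j)}$. By \eqref{cone},
\[
S_j:=\frac{v(z_j)-v(z_{j+1})}{r_j}\ge v(z),\qquad d(z_j,z_{j+1})=r_j.
\]
Also by \eqref{cone}, $v\ge v(z_{j+1})+S_jd(z_{j+1},\cdot)$ on a geodesic from $z_j$ to $z_{j+1}$. Thus $|\nabla v|(z_{j+1})\ge v(z)$, and the construction continues. Since $\sum r_j\le1$, the points $z_j$ converge to a point of $\pO$. Joining them by geodesics gives a curve that satisfies \eqref{descent} at its vertices. A subsequential limit as $r\to0$ is a descent.
\end{proof}

\section{Quotients of eigenfunctions}\label{sec:quotient}

\subsection{The maximum principle}

The next lemma says that where one eigenfunction exceeds another, neither can be steep. Its proof adapts the finite difference argument of Armstrong and Smart \cite{AS}.

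\begin{lem}[Slope bound]\label{lem slope}
Let $u,v\in\E$ and $G=\{u>v\}$. Then $|\nabla u|,|\nabla v|\le\sup_Gu$ in $G$.
\end{lem}

\begin{proof}
Since $G$ is open, it suffices to bound $|\nabla^+u|$ and $|\nabla^-v|$ in $G$ and to integrate along short geodesics. Suppose that one of these exceeds some $s>\sup_Gu$ at a point $z\in G$. For $r>0$, set
\[
a=u^r-u,\qquad b=v-v_r,\qquad F=u^r-v_r,
\]
\[
K=\{w\in\X:\ F(w)\ge u(z)-v(z),\ \max\{a(w),b(w)\}\ge sr\}.
\]
The set $K$ is compact and contains $z$ for a sequence of radii tending to $0$. Fix such a radius, so small that $\ol{B_{2r}(w)}\subset G$ for all $w\in K$. This is possible because $u$ and $v$ are Lipschitz. Among the maximizers of $F$ on $K$, choose $w$ with $u^r(w)$ largest.

Suppose that $b(w)>a(w)$. Choose $w'\in\ol{B_r(w)}$ with $v_r(w')=v_{2r}(w)$. By \eqref{discrete super},
\[
b(w')\ge v_r(w)-v_{2r}(w)\ge b(w),
\]
\[
F(w')\ge u(w)-v_{2r}(w)\ge F(w)-a(w)+b(w)>F(w).
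\]
Thus $w'\in K$, contrary to the choice of $w$.

Suppose instead that $a(w)\ge b(w)$. Then $a(w)\ge sr>ru^{2r}(w)$. Choose $w'\in\ol{B_r(w)}$ with $u^r(w')=u^{2r}(w)$. By \eqref{discrete sub},
\[
a(w')\ge u^{2r}(w)-u^r(w)\ge a(w),
\]
\[
F(w')\ge u^{2r}(w)-v(w)\ge F(w)+a(w)-b(w)\ge F(w).
\]
So $w'$ is another maximizer in $K$, and $u^r(w')>u^r(w)$. This is again a contradiction.
\end{proof}

We apply the lemma to a whole family of multiples of $u$ at once. The hypothesis below will hold at a maximum point of a tilted quotient.

\begin{prop}[Rigidity at a contact point]\label{prop contact}
Let $u,v\in\E$, $x\in\Omega$ and $0<\theta<1$. Assume that
\begin{equation}\label{tilt}
u(x)=v(x)=1,\qquad u\le1+\theta(v-1)_+\quad\text{in }\Omega.
\end{equation}
Set $L=\max\{\max u,\max v\}$ and $C=2L/(1-\theta)$. Then:
\begin{enumerate}
\item[(i)] $|\nabla u|,|\nabla v|\le1+C(v-u)_+/v$ in $\Omega$.
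\item[(ii)] If $z\in\Omega$ and $u(z)\ge v(z)$, then $v(w)\ge v(z)-d(z,w)$ whenever $d(z,w)\le v(z)/(4C)$.
\item[(iii)] Every descent $\gamma$ of $v$ from $x$ is a ray, and $u(\gamma(t))=v(\gamma(t))=1-t$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $s>1$ let $\lambda=\theta+(1-\theta)/s<1$. By \eqref{tilt}, $u\le\lambda v$ where $v\ge s$, and $u\le\lambda s$ where $v\le s$. Hence $u/\lambda\le s$ on $\{u/\lambda>v\}$. By Lemma \ref{lem slope}, applied to $u/\lambda$ and $v$, both $|\nabla u|$ and $|\nabla v|$ are at most $s$ wherever $q:=u/v>\lambda$. At a point with $q\ge(1+\theta)/2$, optimizing in $s$ gives the bound
\[
\max\Big\{1,\frac{1-\theta}{q-\theta}\Big\}=1+\frac{(1-q)_+}{q-\theta}\le1+C(1-q)_+.
\]
At any other point $C(1-q)\ge L$, and both slopes are at most $L$.

(ii) Let $\xi:[0,r]\to\X$ be a unit speed geodesic from $z$ to $w$. Along it $v\ge v(z)/2$, because $v$ is $L$-Lipschitz. Put
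\[
\alpha(t)=v(\xi(t))-v(z)+t,\qquad\beta(t)=u(\xi(t))-v(z)+t,
\]
and let $A=\max\alpha$ and $B=\max\beta_-$. We have $\alpha(0)=0\le\beta(0)$. By (i), almost everywhere,
\[
\alpha',\ \beta'\ \ge\ -\frac{2C}{v(z)}(\alpha-\beta)_+\ \ge\ -\frac{A+B}{2r}.
\]
Integrating $\beta'$ gives $B\le(A+B)/2$, that is, $B\le A$. Integrating $\alpha'$ from a maximum point of $\alpha$ then gives $\alpha(r)\ge A-(A+B)/2\ge0$.

(iii) Let $\gamma:[0,T]\to\Oba$ be the descent and $g=(v-u)\circ\gamma$. By \eqref{descent} and (i), $g'\le Cg_+/(v\circ\gamma)$ almost everywhere. Since $g(0)=0$, Gronwall's inequality gives $g\le0$ on $[0,T)$. By (i), both slopes are then at most $1$ along $\gamma$. Together with \eqref{descent}, this gives $v(\gamma(t))=1-t$ and $T=1$. Since $u(\gamma(1))=0$, it also gives $u(\gamma(t))\le1-t$, so $g=0$. Finally, (ii) at $z=\gamma(t)$ shows that $d(\gamma(t),\gamma(t+h))\ge h$ for $0\le h\le(1-t)/(4C)$. Thus $\gamma$ is a ray.
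\end{proof}

\begin{proof}[Proof of Theorem \ref{thm quotient}]
Fix $z_0\in\Omega$ and $0<\theta<1$, and put $\sigma=v(z_0)$. The function $u/\max\{\sigma,v\}^\theta$ is continuous on $\Oba$ and vanishes on $\pO$. It therefore attains its maximum at some $x\in\Omega$. Then
\[
\frac u{u(x)}\le\max\Big\{1,\frac v{v(x)}\Big\}^\theta\le1+\theta\Big(\frac v{v(x)}-1\Big)_+.
\]
So $u/u(x)$ and $v/v(x)$ satisfy \eqref{tilt}. By Proposition \ref{prop contact}, $x$ is the initial point of a ray on which $u$ and $v$ are affine. Comparing the values at $x$ and $z_0$, we obtain
\[
\frac{u(x)}{v(x)}\ge\frac{u(z_0)}{v(z_0)}\Big(\frac\sigma{\max v}\Big)^{1-\theta}.
\]
The theorem follows by letting $\theta\to1$.
\end{proof}

\subsection{The uniqueness set in the Euclidean space}

\begin{proof}[Proof of Theorem \ref{thm sigma}]
In view of the preceding proof, the identity follows once we show that \eqref{tilt} implies $x\in\Sigma$. By Proposition \ref{prop contact}, the descents of $v$ from $x$ are unit segments. Let $\Gamma\subset\pO$ be the compact set of their endpoints.

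\emph{Step 1. We have $\Gamma\subset\Gamma(x)$.} Let $y\in\Gamma$ and $\nu=x-y$. Suppose that $\Omega$ is $C^1$ near $y$, with inner unit normal $\mathbf n$ at $y$. The functions $w_\vep(\zeta)=v(y+\vep\zeta)/\vep$ are $L$-Lipschitz and solve
\[
\min\{|\nabla w_\vep|-\vep w_\vep,\ -\Delta_\infty w_\vep\}=0
\]
in the rescaled domains. Along a sequence $\vep\to0$ they converge locally uniformly to a function $w\ge0$, which vanishes on $\{\zeta\cdot\mathbf n=0\}$. In $\{\zeta\cdot\mathbf n>0\}$, $w$ is a viscosity solution of $\min\{|\nabla w|,-\Delta_\infty w\}=0$, that is, $w$ is $\infty$-harmonic.

By Bhattacharya's theorem \cite{Bh}, a nonnegative $\infty$-harmonic function in a half-space that vanishes continuously on the boundary is affine. Hence $w=k\,\zeta\cdot\mathbf n$ in the half-space, with $k\ge0$. Parts (iii) and (ii) of Proposition \ref{prop contact} give $w(\nu)=1$ and $w\ge1-|\cdot-\nu|$ near $\nu$. Thus $k\,\nu\cdot\mathbf n=1$ and $k\le1$, which forces $\nu=\mathbf n$.

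\emph{Step 2. The point $x$ lies in the convex hull of $\Gamma$.} Otherwise there is a unit vector $e$ with $e\cdot(x-y)>0$ for all $y\in\Gamma$. Let $\gamma_\ell$ be a descent of $v$ from $z_\ell=x+\ell e$. Along a sequence $\ell\downarrow0$, these curves converge to a segment $t\mapsto x-t\nu$ with $e\cdot\nu>0$. Put $r=1/(8C)$ and $p_\ell=\gamma_\ell(r)$. Since $|p_\ell-z_\ell|\le r$ and $p_\ell-z_\ell\to-r\nu$,
\[
|p_\ell-x|\le r-\ell\,e\cdot\nu+o(\ell).
\]
By \eqref{descent} and Proposition \ref{prop contact}(ii), $(1-r)v(z_\ell)\ge v(p_\ell)\ge1-|p_\ell-x|$. Hence, along this sequence,
\begin{equation}\label{too fast}
\liminf\frac{v(z_\ell)-1}\ell\ge\frac{e\cdot\nu}{1-r}>e\cdot\nu.
\end{equation}
On the other hand, Proposition \ref{prop contact}(i) gives $|\nabla v|\le1+o(1)$ near $x$. For fixed $k>0$, compare $z_\ell$ with $x-k\ell\nu$, where $v=1-k\ell$. This yields
\[
\limsup\frac{v(z_\ell)-1}\ell\le|e+k\nu|-k.
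\]
As $k\to\infty$ the right side tends to $e\cdot\nu$, contradicting \eqref{too fast}.

This proves the identity. It shows that $u\mapsto\log u|_\Sigma$ is an isometric embedding of $\E$ for the supremum distance, so $\dim\E\le\#\Sigma$.

\emph{Step 3. Analytic Jordan domains.} Let $y(s)$ be the arclength parametrization of $\pO$, with inner normal $\mathbf n(s)$ and curvature $\kappa(s)$. Put $p(s)=y(s)+\mathbf n(s)$. Each point of $\Sigma$ equals $p(s)=p(\tilde s)$ for some $s\ne\tilde s$. If $p$ is constant, $\Sigma$ is a point.

Suppose that $p$ is not constant and $\Sigma$ is infinite. Then the compact analytic set $\{(s,\tilde s):p(s)=p(\tilde s)\}$ contains an analytic arc off the diagonal. Neither $s$ nor $\tilde s$ is constant on this arc, since $p$ has finite fibers. As $p'=(1-\kappa)y'$, the vectors $y'(s)$ and $y'(\tilde s)$ are parallel on a subarc. Since $y(s)\ne y(\tilde s)$, it follows that
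\[
\mathbf n(\tilde s)=-\mathbf n(s),\qquad y(\tilde s)=y(s)+2\mathbf n(s).
\]
By analytic continuation, every $s$ has such a partner $\tilde s$. The map $s\mapsto\tilde s$ is a smooth involution of the circle without fixed points, so it preserves orientation. Its derivative is $2\kappa-1$, whence $\kappa>1/2$. Thus $\Omega$ is convex and has constant width $2$. Since it contains a unit disc, it is that disc. Then $p$ is constant, a contradiction.
\end{proof}

\section{Eigenfunctions on the high ridge}\label{sec:ridge}

From now on $\X=\R^n$.

\subsection{Construction of eigenfunctions}

We use Perron's method with prescribed interior values, as in \cite[Section 3.2]{LM}. The barriers are weighted distance functions.

\begin{lem}[Weighted distance functions]\label{lem perron}
Let $a:\pO\to(0,\infty)$ be bounded and lower semicontinuous, and set
\begin{equation}\label{weighted}
v(z)=\min_{y\in\pO}a(y)|z-y|.
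\end{equation}
Assume that for each $z\in\Omega$ some minimizer satisfies $|z-y|\le1$. Let $F\subset\Omega$ be compact and nonempty, and let $u$ be the infimum of all positive supersolutions that equal $v$ on $F$. Then $u$ is a positive supersolution, $u\le v$, and $u=v$ on $F$. If moreover $|\nabla^-u|\le u$ on $F$, then $u\in\E$.
\end{lem}

\begin{proof}
At each $z\in\Omega$, $v$ is touched from above by a cone $a(y)|\cdot-y|$. This cone is smooth and $\infty$-harmonic near $z$, and has slope $a(y)\ge v(z)$. Hence $v$ is a viscosity supersolution.

By \eqref{harnack}, the logarithms of the competing supersolutions are locally uniformly bounded and locally uniformly Lipschitz. So $u$ is positive and locally Lipschitz. The two standard steps of Perron's method \cite[Lemmas 4.2 and 4.4]{CIL}, which need no monotonicity in the unknown, show that $u$ is a supersolution in $\Omega$ and a subsolution in $\Omega\setminus F$. If a smooth function $\phi$ touches $u$ from above at $x\in F$, then $|\nabla\phi(x)|\le|\nabla^-u|(x)\le u(x)$. Finally, $u\le(\sup a)\delta$ gives the boundary condition.
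\end{proof}

By \eqref{harnack}, the condition $|\nabla^-u|\le u$ holds automatically at points of $\M$.

\subsection{Admissible values}

\begin{proof}[Proof of Theorem \ref{thm trace}(i)]
Normalize $\max u=1$.

\emph{Step 1. A midpoint inequality.} Let $z,w\in\Omega$ satisfy $c:=c(z,w)\le1/4$, and let $m=(z+w)/2$. The function $V+|\cdot|^2$ is a supremum of affine functions, hence convex on $\R^n$. Therefore
\begin{equation}\label{midV}
V(m)+|m-z|^2\le c/2.
\end{equation}
In particular $\delta(m)>1/2$. We claim that
\begin{equation}\label{midu}
\log u(m)\ge\log u(w)-4c.
\end{equation}
Let $\gamma$ be a descent of $u$ from $m$, and let $p=\gamma(1/2)$. Then $|p-m|\le1/2$, $\delta(p)\le1/2$ and $u(p)\le u(m)/2$. Since $\delta\ge1-V$, we have $|p-z|\ge1/2-V(z)$. The parallelogram law gives
\[
|p-w|^2=2|p-m|^2+\tfrac12|z-w|^2-|p-z|^2\le\tfrac14+V(z)+\tfrac12|z-w|^2.
\]
Thus $|p-w|\le\frac12+V(z)+\frac12|z-w|^2$, and so $\delta(w)-|p-w|\ge\frac12-c$. By \eqref{harnack},
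\[
u(m)\ge2u(p)\ge(1-2c)u(w),
\]
which implies \eqref{midu}.

\emph{Step 2. Regularization.} Since $u$ attains its maximum on $\M$, \eqref{harnack} gives a constant $H$, depending only on $\Omega$, such that $\log u\ge-H$ on $U=\{V\le1/16\}$. Let $K=\max\{16,8H\}$ and define, for $z\in U$,
\[
f(z)=\max_{w\in\Omega}\big\{\log u(w)-K\big(V(w)+|w-z|^2\big)\big\}.
\]
Let $w$ be a maximizer and $c=c(z,w)$. Using $z$ as a competitor gives $c\le2V(z)+H/K\le1/4$. Using the midpoint as a competitor, together with \eqref{midV} and \eqref{midu}, gives
\[
K(c-V(z))\le4c+Kc/2.
\]
Hence $c\le4V(z)$. In particular, if $z\in\M$ then $w=z$ and $f(z)=\log u(z)$. Moreover, for any $z'\in U$,
\[
f(z)-f(z')\le K\big(|w-z'|^2-|w-z|^2\big)\le K\big(|w-z|^2+2|z-z'|^2\big)\le4Kc(z,z').
\]

Now let $x,x'\in\M$. If $\rho(x,x')<1/16$, nearly optimal chains in \eqref{rho} stay in $U$. Summing along them gives $|\log u(x)-\log u(x')|\le4K\rho(x,x')$. Otherwise the left side is at most $H\le16H\rho(x,x')$.
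\end{proof}

\begin{proof}[Proof of Theorem \ref{thm trace}(ii)]
Let $r_0$ be the radius of the exterior balls. For $z\in\Oba$ and $y\in\pO$, put
\[
e(z,y)=|z-y|^2-\delta(z)^2\ge0,\qquad E(z,y)=e(z,y)+V(z).
\]
Choose a unit vector $\mathbf n$ such that $B_{r_0}(y-r_0\mathbf n)$ is disjoint from $\Omega$. Squaring the inequality $\delta(z)+r_0\le|z-y+r_0\mathbf n|$ gives $2(z-y)\cdot\mathbf n\ge2\delta(z)-e(z,y)/r_0$. Therefore
\[
|z-y-\mathbf n|^2\le(1-\delta(z))^2+(1+r_0^{-1})e(z,y)\le(1+r_0^{-1})E(z,y).
\]
With $A=3+2/r_0$, it follows that
\begin{equation}\label{costE}
c(z,w)\le A\big(E(z,y)+E(w,y)\big)\quad\text{for all }z,w\in\Oba,\ y\in\pO.
\end{equation}

Choose $\kappa>0$ with $3\kappa t<\frac12\log(1+t)$ for $0<t\le(\operatorname{diam}\Omega)^2$, and set $c_\Omega=\kappa/A$. By McShane's formula, $h$ extends to a bounded function on $\Oba$ that is $c_\Omega$-Lipschitz for $\rho$. The function
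\[
b(y)=\sup_{w\in\Oba}\{h(w)-\kappa E(w,y)\}
\]
is continuous on $\pO$. Since $\rho\le c$, \eqref{costE} gives
\begin{equation}\label{bh}
|b(y)-h(z)|\le\kappa E(z,y)\quad\text{for all }z\in\Oba,\ y\in\pO.
\end{equation}

Define $v$ by \eqref{weighted} with $a=\exp b$. Let $z\in\Omega$, let $y$ be a minimizer in \eqref{weighted}, and let $y'$ be a nearest boundary point to $z$. By \eqref{bh} and $\delta\le1$,
\[
0\ge b(y)-b(y')+\log\frac{|z-y|}{\delta(z)}\ge\tfrac12\log\big(1+e(z,y)\big)-\kappa\big(e(z,y)+2V(z)\big).
\]
By the choice of $\kappa$, this forces $e(z,y)\le V(z)$, that is, $|z-y|\le1$. If $z\in\M$, then $E(z,y)=0$, so $\log v(z)=h(z)$ by \eqref{bh}. Lemma \ref{lem perron} with $F=\M$ provides the required eigenfunction.
\end{proof}

\subsection{Simplicity}

It remains to identify the pairs of incenters at $\rho$-distance zero. As in \cite{So,FFR}, this is a problem of Sard type, and in low dimensions we use Bates' theorem as is done in \cite{FFR}. In higher dimensions the difficulty is that $V$ is only Lipschitz, however smooth $\Omega$ is. We therefore follow Yomdin's approach to Sard's theorem \cite{Yo} and approximate the boundary by algebraic hypersurfaces.

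\begin{prop}[Components of the high ridge]\label{prop sard}
Let $\Omega\subset\R^n$ be a bounded domain.
\begin{enumerate}
\item[(i)] If $\M$ is the disjoint union of two nonempty compact sets, then these sets are at positive $\rho$-distance.
\item[(ii)] If $n\le3$ or $\Omega$ is of class $C^\infty$, then $\rho(x,x')=0$ whenever $x$ and $x'$ lie in the same component of $\M$. Consequently, every eigenfunction is constant on each component of $\M$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $3r$ be the Euclidean distance between the two sets. A chain joining them has a step of length at least $r$, or a point at distance at least $r$ from $\M$. At such points $V$ is bounded below by a positive constant.

(ii) Let $h=\rho(x,\cdot)$. Then $|h(z)-h(w)|\le|z-w|^2$ on $\M$. Since $h$ is continuous on $\M$, it suffices to show that $h(\M)$ has measure zero. The last assertion will then follow from Theorem \ref{thm trace}(i).

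Suppose first that $n\le3$. In $\Omega$ we have $|\nabla\delta|=1$ wherever $\delta$ is differentiable. Hence the convex function $V+|\cdot|^2$ is differentiable at no point of $\M$. By Theorem \ref{thm classical}(i), $\M$ is covered by the images of countably many Lipschitz maps $\Phi:\R^2\to\R^n$. Apply Theorem \ref{thm classical}(ii) to $h\circ\Phi$ on each $\Phi^{-1}(\M)$.

Suppose now that $\Omega$ is smooth. Let $\varphi\in C^\infty(\R^n)$ be positive in $\Omega$, negative outside $\Oba$, and equal to the signed distance near $\pO$. Fix a cube containing the $2$-neighborhood of $\Omega$, and an integer $k$. By Jackson's theorem, for each large $D$ there is a polynomial $P$ of degree at most $D$ with $|P-\varphi|\le\eta:=C_kD^{-k}$ on the cube. Put
\[
W=\{z\in\R^n:\ P(w)>0\text{ whenever }|w-z|\le1-3\eta\}.
\]
For large $D$ we have
\begin{equation}\label{sandwich}
\{\delta>1-\eta\}\subset W\cap\Oba\subset\{\delta\ge1-5\eta\}.
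\end{equation}
For the first inclusion, note that $\delta>2\eta$ on the ball in question. For the second, test $P$ at the point lying $2\eta$ beyond a nearest boundary point.

By Theorem \ref{thm algebraic}(i), $W$ is described by sign conditions on nonzero polynomials whose product $Q$ has degree at most $D^{m}$, where $m$ depends only on $n$. Each component of $\{Q\ne0\}$ is contained in $W$ or disjoint from $W$. Since $W$ misses $\pO$, \eqref{sandwich} shows that $\M$ is covered by the closures of the components $G$ contained in $W\cap\Omega$. By Theorem \ref{thm algebraic}(ii), applied to $tQ(z)-1$, there are at most $CD^{m(n+1)}$ of them.

Any two points of such a $G$ are joined in $G$ by a curve of length at most $CD^{mn}$. To see this, join them by some path in $G$, and choose $\vep>0$ with $Q^2\ge\vep$ on the path. Choose $\lambda>0$ with $\lambda Q^2\le1$ on $\Omega$. The path lifts to the algebraic set
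\[
\{(z,t):\ t^2=\lambda(Q(z)^2-\vep)\}.
\]
The component containing the lift lies in $G\times[-1,1]$. Apply Theorem \ref{thm algebraic}(iii) to this component and project.

On $\ol G$ we have $V\le10\eta$. Dividing the curve into steps of length at most $\sqrt\eta$, each of cost at most $21\eta$, we see that $\ol G\cap\M$ has $\rho$-diameter at most $CD^{mn}\sqrt\eta$. The measure of $h(\M)$ is therefore at most $CD^{m(2n+1)}\sqrt\eta$. If $k>2m(2n+1)$, this tends to $0$ as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm simple}]
(i) Let $N\le N(\M)$ be finite, and split $\M$ into $N$ disjoint nonempty compact sets. By Proposition \ref{prop sard}(i) and Theorem \ref{thm trace}(ii), $\log u$ can take arbitrary small constant values on these sets. Evaluating $\log u$ at one point of each set gives a Lipschitz map $\E\to\R^N$ whose image has interior points. Hence $\dim\E\ge N$.

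(ii) If $\rho=0$ on $\M\times\M$, every eigenfunction is constant on $\M=\Sigma$, and Theorem \ref{thm sigma} gives simplicity. If $\rho(x,x')>0$ for two incenters, apply Theorem \ref{thm trace}(ii) to $h=0$ and to $h=c_\Omega\rho(x,\cdot)$. The two eigenfunctions obtained are not proportional.

(iii) By Proposition \ref{prop sard}(ii) and Theorem \ref{thm sigma}, if $N(\M)$ is finite then evaluating $\log u$ on the components of $\M$ embeds $\E$ isometrically in $(\R^{N(\M)},\|\cdot\|_\infty)$. Together with (i), this proves both claims.
\end{proof}

The hypotheses of Proposition \ref{prop sard}(ii) cannot be removed, and no fixed finite order of smoothness suffices in all dimensions. The use of Whitney arcs below is modeled on Mather's examples \cite{Ma}.

\begin{example}[A connected high ridge with infinite multiplicity]\label{ex whitney}
Let $n\ge4$ and write $z=(z',z_n)$. By Theorem \ref{thm classical}(iii), there are an arc $K\subset B_{1/4}\subset\R^{n-1}$ and a function $f\in C^{n-2}(\R^{n-1})$, not constant on $K$, such that $|\nabla f|\le C\dist(\cdot,K)^{n-3}$ on $B_2$. Let $d_K$ be the regularized distance to $K$ from Theorem \ref{thm classical}(iv). Let $\chi$ be a smooth cutoff that equals $1$ on $B_{1/2}$ and is supported in $B_1$. For small $\vep>0$, the function
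\[
g=\vep\chi\,d_K^{\,2n-6}+(1-\chi)|z'|^2/4
\]
is of class $C^{2n-7,1}$, satisfies $g\le\dist(\cdot,K)^2$, and has $\{g<1\}=B_2$. On $B_2$ it is at least a positive multiple of $\dist(\cdot,K)^{2n-6}$.

The domain $\Omega=\{z_n^2+g(z')<1\}$ is of class $C^{2n-7,1}$ and contains the unit balls centered on $K\times\{0\}$. Since $\delta(z)\le\sqrt{1-g(z')}-|z_n|$, we have $\M=K\times\{0\}$ and $V(z)\ge g(z')$. Hence, on $\Oba$,
\[
|f(z')-f(w')|\le|\nabla f(z')|^2+C|z-w|^2\le C'c(z,w).
\]
So $f$ is Lipschitz for $\rho$. By Theorem \ref{thm trace}(ii), every $\phi:\R\to\R$ with small Lipschitz constant gives an eigenfunction with $\log u=\phi\circ f$ on $\M$. As $f(K)$ is a nondegenerate interval, $\dim\E=\infty$.
\end{example}

\section{Non-uniqueness with a single incenter}\label{sec:example}

We start from a row of $N+1$ overlapping inscribed balls and push the boundary slightly into all of them except the first. Each dent is placed where the ball meets its predecessor. If a supersolution is larger at the center of the predecessor, it is steep enough near the dent for comparison with cones to work as if the dent were absent. The values at the centers therefore remain free.

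\begin{proof}[Proof of Theorem \ref{thm example}]
\emph{Step 1. The domains.} Write points as $(t,\xi)\in\R\times\R^{n-1}$. Fix a small $\tau>0$. Set $s_j=2j\tau$ and $x_j=(s_j,0)$ for $0\le j\le N$, and $t_j=s_j-\tau$ for $1\le j\le N$. Using cutoff functions, choose $g_0:\R\to[0,\infty)$, smooth except at the points $t_j$, such that:
\begin{itemize}
\item $g_0(t)\le\min_j(t-s_j)^2$ for all $t$, with equality outside $[-\tau,s_N+\tau]$;
\item $g_0(t)=\tau^2-4\tau|t-t_j|$ near $t_j$;
\item $g_0>0$ outside $[0,s_N]$, and $|g_0'|\le C\tau$ on $[-\tau,s_N+\tau]$.
\end{itemize}
Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<\vep\ll\tau$, put
\[
g_\vep(t)=g_0(t)+\sum_{j=1}^N\chi\Big(\frac{t-t_j}\vep\Big)\big((t-s_{j-1})^2-g_0(t)\big).
\]
For $\vep\ge0$ let $\Omega_\vep=\{|\xi|^2+g_\vep(t)<1\}$, with distance function $\delta_\vep$. For $\vep>0$ this domain is smooth. As $\tau\to0$, $g_\vep\to t^2$ locally in $C^1$, uniformly in $\vep$. So $\Omega_\vep$ is $C^1$-close to the unit ball, and in particular star-shaped.

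The domain $\Omega_0$ contains the balls $B_1(x_j)$ and no other unit ball. Indeed, a unit ball in $\Omega_0\subset\{|\xi|<1\}$ has center $(s,0)$, and $g_0(t)\le(t-s)^2$ for $|t-s|<1$. This forces $s\in[0,s_N]$ and $|s-t_j|\ge\tau$ for all $j$.

Let
\[
Y_j=\{t=t_j,\ |\xi|^2=1-\tau^2\}=\partial B_1(x_{j-1})\cap\partial B_1(x_j)\subset\partial\Omega_0.
\]
Then $\Omega_\vep\subset\Omega_0$, and $\Omega_0\setminus\Omega_\vep$ lies within distance $C\vep$ of $\bigcup_jY_j$. Hence
\begin{equation}\label{deltas}
\delta_0-C\vep\le\delta_\vep\le\delta_0.
\end{equation}
For $|t-t_i|<\vep$ and $j\ne i$, we have $g_\vep(t)\le(t-s_{i-1})^2\le(t-s_j)^2$. Thus $B_1(x_0)\subset\Omega_\vep$, and for $j\ge1$ the set $B_1(x_j)\setminus\Omega_\vep$ lies within distance $C\vep$ of $Y_j$. The latter set is not empty, because $g_\vep(t)>(t-s_j)^2$ just to the right of $t_j$. So $\Omega_\vep$ has inradius $1$, and its high ridge is $\{x_0\}$.

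\emph{Step 2. Supersolutions.} For $1\le j\le N$, let
\[
\Gamma_j=\partial\Omega_0\cap\{|t-s_j|\le\tau/4\}\subset\partial\Omega_\vep.
\]
Then $\dist(x_j,\Gamma_j)=1$ and $\dist(\cdot,\Gamma_j)\le1$ on $B_{\tau/4}(x_j)$. Also $\dist(x_i,\Gamma_j)>1$ for $i\ne j$. We can therefore choose $r_1\in(0,\tau/4)$, and then $\eta_0>0$, such that
\begin{equation}\label{separation}
\begin{aligned}
&(1-\eta_0)\dist(\cdot,\Gamma_j)>1&&\text{on }B_{r_1}(x_i)\text{ for }i\ne j,\\
&\delta_0<1-\eta_0&&\text{outside }\textstyle\bigcup_iB_{r_1}(x_i).
\end{aligned}
\end{equation}
Fix $\eta\in(0,1)$ with $(1-\eta)^{2N}>1-\eta_0$. Let $a_0=1$ and choose any
\begin{equation}\label{box}
a_j\in\big[(1-\eta)^{2j},(1-\eta)^{2j-1}\big],\qquad1\le j\le N.
\end{equation}
Note that $a_j\le(1-\eta)a_{j-1}$. Define $v$ on $\Omega_\vep$ by \eqref{weighted}, with weight $a_j$ on $\Gamma_j$ and weight $1$ on the rest of the boundary. Then $v\le\delta_\vep\le1$.

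Suppose that a minimizer $y$ for some $z$ has $|z-y|>1$. Then $y\in\Gamma_j$ for some $j$, and $\dist(z,\Gamma_j)>1$. It follows that $\delta_0(z)\ge v(z)>1-\eta_0$, so $z\in B_{r_1}(x_i)$ for some $i$. We must have $i\ne j$, and then \eqref{separation} gives $v(z)>1$, which is absurd. Thus Lemma \ref{lem perron} applies. For small $\vep$, \eqref{deltas} and \eqref{separation} also give $v(x_j)=a_j$ for all $j$.

Let $u$ be the supersolution provided by Lemma \ref{lem perron} for $F=\{x_0,\dots,x_N\}$. It remains to prove that $|\nabla^-u|(x_j)\le a_j$ for each $j$.

\emph{Step 3. An estimate near the dents.} Fix $y\in Y_j$ and work in the half-plane through $y$ bounded by the axis, with coordinates $(t,|\xi|)$. By rotational symmetry, distances to the boundary can be computed in this half-plane, and nothing depends on the choice of $y$. Put
\[
e=x_{j-1}-y=(-\tau,-\sqrt{1-\tau^2}),\qquad e'=x_j-y=(\tau,-\sqrt{1-\tau^2}),
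\]
and $k=\tau/\sqrt{1-\tau^2}$. The tangent cone of $\Omega_0$ at $y$ is $W=\{\zeta:\zeta_2<2k|\zeta_1|\}$. Its complement is a convex cone, whose polar cone is the sector $Z=\{|\zeta_1|\le-2k\zeta_2\}$. The distance $\delta_W$ to the complement of $W$ equals $|\zeta|$ on $Z$, and $e\in Z$. The half circle
\[
A=\{|\zeta|=1,\ \zeta\cdot e'\ge0\}
\]
is a compact subset of $W$, and $\delta_W(\zeta)\ge\zeta\cdot e'$ on $A$.

For $\zeta\in A$ and large $L$, we join $\zeta$ to $L^2e$ by a curve in three pieces. Write $\zeta=p+\delta_W(\zeta)\mathbf n$, where $p$ is the nearest point of $\partial W$. Then $|p|\le1$ and $\mathbf n\in Z$. Go straight from $\zeta$ to $p+L\mathbf n$, then straight to $L\mathbf n$, and then along a logarithmic spiral in $Z$ to $L^2e$. On this curve,
\[
\int\frac{ds}{\delta_W}\le\log\frac L{\delta_W(\zeta)}+\frac1{L-1}+\sqrt{\log^2L+\pi^2}\le\log\frac{L^2}{\delta_W(\zeta)}+\frac\eta2,
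\]
provided that $L$ is large. Fix such an $L$. The curves have bounded length and stay in a fixed compact subset of $W$. By \eqref{deltas}, $r^{-1}\delta_\vep(y+r\,\cdot)\to\delta_W$ locally uniformly as $r\to0$ and $\vep/r\to0$. We choose $r$ small, and then $\vep\ll r$. Integrating $|\nabla\log u|\le1/\delta_\vep$ along the rescaled curves, we obtain
\begin{equation}\label{dent}
u(y+r\zeta)\ge(1-\eta)\,\frac{\zeta\cdot e'}{L^2}\,u(y+rL^2e)\quad\text{for all }\zeta\in A.
\end{equation}
The choices of $L$, $r$ and $\vep$ do not depend on the numbers in \eqref{box}.

\emph{Step 4. Conclusion.} Let $D_j$ be the closed $r$-neighborhood of $Y_j$, and let $D_0=\emptyset$. We show by induction on $j$ that
\begin{equation}\label{induction}
u\ge a_j(1-|\cdot-x_j|)\quad\text{in }B_1(x_j)\setminus D_j.
\end{equation}
For $j=0$ this is \eqref{harnack}. Let $j\ge1$ and $z\in\partial D_j\cap\ol{B_1(x_j)}$. Then $z=y+r\zeta$ with $y\in Y_j$ and $\zeta\in A$, and $1-|z-x_j|\le r\,\zeta\cdot e'$. Since $r$ is small, $y+rL^2e$ lies in $B_1(x_{j-1})\setminus D_{j-1}$. The induction hypothesis gives $u(y+rL^2e)\ge a_{j-1}rL^2$. By \eqref{dent},
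\[
u(z)\ge(1-\eta)a_{j-1}\,r\,\zeta\cdot e'\ge a_j(1-|z-x_j|).
\]
Thus the inequality in \eqref{induction} holds on the whole boundary of the open set
\[
\O=B_1(x_j)\setminus(D_j\cup\{x_j\})\subset\Omega_\vep.
\]
For $\sigma>0$, the set $\{z\in\O:u(z)<a_j(1-|z-x_j|)-\sigma\}$ is compactly contained in $\O$. By comparison with cones it is empty. This proves \eqref{induction}.

Since $u(x_j)=a_j$, \eqref{induction} gives $|\nabla^-u|(x_j)\le u(x_j)$. Hence $u\in\E$ by Lemma \ref{lem perron}. Varying the numbers in \eqref{box} and multiplying by constants, we see that the vectors $(\log u(x_0),\dots,\log u(x_N))$, $u\in\E$, cover a nonempty open subset of $\R^{N+1}$. Therefore $\dim\E\ge N+1$.
\end{proof}

\appendix

\section{Critical values and real algebraic sets}\label{sec:app}

We state here, in the form in which they are used, the known results needed in Section \ref{sec:ridge}.

\begin{thm}[Singular sets and critical values]\label{thm classical}\leavevmode
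\begin{enumerate}
\item[(i)] The set where a convex function on $\R^n$ is not differentiable is covered by countably many Lipschitz hypersurfaces \cite{Za}.
\item[(ii)] Let $A\subset\R^2$ be closed, and let $h:A\to\R$ be bounded with $|h(z)-h(w)|\le C|z-w|^2$. Then $h(A)$ has measure zero. Indeed, $h$ extends to a $C^{1,1}$ function whose gradient vanishes on $A$ \cite[Chapter VI]{St}, and the critical values of a $C^{1,1}$ function on $\R^2$ form a null set \cite{Ba}.
\item[(iii)] For each $m\ge2$ there are an arc $K\subset\R^m$ and a function $f\in C^{m-1}(\R^m)$, not constant on $K$, whose derivatives of orders $1,\dots,m-1$ vanish on $K$ \cite{Wh}.
\item[(iv)] For each nonempty closed $K\subset\R^m$ there is a function $d_K$, comparable to $\dist(\cdot,K)$ and smooth off $K$, with $|\nabla^jd_K|\le C_j\dist(\cdot,K)^{1-j}$ for all $j$ \cite[Chapter VI]{St}.
\end{enumerate}
\end{thm}

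\begin{thm}[Bounds polynomial in the degree]\label{thm algebraic}
Let $P$ be a real polynomial on $\R^m$ of degree at most $D$, where $D\ge2$. There is a constant $C$, depending only on $m$, for which the following hold.
\begin{enumerate}
\item[(i)] For each $r>0$, the set $\{z:P>0\text{ on }\ol{B_r(z)}\}$ is a Boolean combination of sign conditions on at most $D^C$ polynomials of degree at most $D^C$. This is a case of effective quantifier elimination \cite[Chapter 14]{BPR}.
\item[(ii)] The set $\{P=0\}$ has at most $CD^m$ connected components \cite{Mi}.
\item[(iii)] If a connected component of $\{P=0\}$ lies in a ball of radius $r$, then any two of its points are joined within it by a curve of length at most $CrD^{m-1}$ \cite{DK}.
\end{enumerate}
\end{thm}

\end{document}
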